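\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{cec}{Critical exponent conjecture}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A square root law for the Riesz projection]{A square root law for the critical exponents of the Riesz projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fp_d(q)$ be the largest $p$ for which the Riesz projection is a contraction from $L^q(\T^d)$ to $H^p(\T^d)$. Brevig, Llinares, and Seip conjectured that
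\[\fp_d(q)=2+\cfrac{2}{d+\cfrac{2}{q-2}}\]
for $\frac{2d}{d+1}\le q\le\infty$, and this is now known for $d=1,2$. We show that the formula fails for every $d\ge3$ and every $q\neq2$ in this range, and that it becomes correct when $d$ is replaced by a quantity comparable to $\sqrt d$, uniformly in $q$. In particular, $\fp_d(\infty)-2\asymp d^{-1/2}$ and $\frac83<\fp_3(\infty)<3$. We also prove the weak critical exponent conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the way in which contractivity of the Riesz projection depends on the dimension. Let $m$ be normalized Haar measure on $\T^d$. For $\psi$ in $L^q(\T^d)$ with $1<q\le\infty$, the \emph{Riesz projection} $P_+\psi$ is obtained by discarding the Fourier coefficients of $\psi$ outside $\mathbb N_0^d$. We call the pair $(q,p)$ \emph{contractive} in dimension $d$ if
\[\|P_+\psi\|_p\le\|\psi\|_q\qquad\text{for every $\psi$ in $L^q(\T^d)$}.\]
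Here $p\ge0$, and $\|\varphi\|_0\coloneqq\exp\int\log|\varphi|\,dm$. The \emph{critical exponent} $\fp_d(q)$ is the supremum of such $p$, or $-1$ if there are none. The \emph{minimal admissible exponent} is $\fq(d)\coloneqq\inf\{q:\fp_d(q)\ge0\}$. For real $t>0$, we set
\[\fa_t(q)\coloneqq2+\cfrac{2}{t+\cfrac{2}{q-2}}\qquad\text{if }\ \frac{2t}{t+1}\le q\le\infty,\]
with $\fa_t(2)\coloneqq2$, and we set $\fa_t(q)\coloneqq-1$ for smaller $q$. Brevig, Llinares, and Seip \cite{BLS} proposed the following extension of a one-variable conjecture from \cite{BOSZ}.

\begin{cec}
$\fp_d(q)=\fa_d(q)$ for all $d$ and $q$.
\end{cec}

The problem goes back to Marzo and Seip \cite{MS}, who proved that $\fp_1(\infty)=4$. The bound $\fp_1\le\fa_1$ is from \cite{BOSZ}. The endpoint inequality $\|P_+\psi\|_0\le\|\psi\|_1$ on $\T$ and the bound $\fp_2\le\fa_2$ are the main results of \cite{BLS}. Fu and Li \cite{FL} recently proved that $\fp_1=\fa_1$. Applying the one-variable inequalities in each variable in turn (see \cite[Lemma~10]{BLS}), one gets
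\begin{equation}\label{eq:known}
\fa_d(q)\le\fp_d(q)\le\fa_2(q),\qquad d\ge2,
\end{equation}
so the conjecture is true for $d=1$ and $d=2$. Casta\~no-Mar\'in \cite{CM} has since described the extremal functions for the pairs $(q,\fa_d(q))$ with $q>\frac{2d}{d+1}$. For $d\ge3$, we know of no effective improvement of \eqref{eq:known}. Konyagin, Queff\'elec, Saksman, and Seip \cite{KQSS} showed that $\fp_d(\infty)\to2$ as $d\to\infty$, without a rate.

Our main result says that the conjectured formula has the right shape, but the wrong dependence on the dimension.

\begin{theorem}\label{thm:sqrt}
There are absolute constants $0<c<C$ such that
\[\fa_{C\sqrt d}(q)\le\fp_d(q)\le\fa_{c\sqrt d}(q)\]
for every $d\ge1$ and every $1<q\le\infty$.
\end{theorem}

The definition of $\fa_t$ now yields the following, with absolute implied constants.

\begin{corollary}\label{cor:order}
We have $2-\fq(d)\asymp d^{-1/2}$. If $2\le q\le\infty$, then
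\[\fp_d(q)-2\asymp\min\big(q-2,\,d^{-1/2}\big).\]
\end{corollary}

Theorem~\ref{thm:sqrt} disproves the conjecture for large $d$. The possibility that $d=1$ and $d=2$ are exceptional was raised in \cite{BLS}, and our second result confirms it: both inequalities in \eqref{eq:known} are strict from $d=3$ on.

\begin{theorem}\label{thm:strict}
Let $d\ge3$. If $\frac{2d}{d+1}\le q\le\infty$ and $q\ne2$, then
\[\fa_d(q)<\fp_d(q)<\fa_2(q).\]
Moreover, $\frac43<\fq(d)<\frac{2d}{d+1}$.
\end{theorem}

The \emph{weak critical exponent conjecture} of \cite{BLS} has two parts. One is that $\fq(d)\to2$, which is contained in Corollary~\ref{cor:order}. The other is settled by the next theorem, the case $d=1$ being covered by the identity $\fp_1=\fa_1$.

\begin{theorem}\label{thm:weak}
For every $d\ge2$, the function $\fp_d$ is continuous and strictly increasing on $[\fq(d),\infty]$.
\end{theorem}

We do not determine the exact value of $\fp_d(q)$ for $d\ge3$, nor the best constants in Theorem~\ref{thm:sqrt}.

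The square root comes from orthogonality. By duality, the lower bound in Theorem~\ref{thm:sqrt} amounts to approximating $|\varphi|^{q-2}\varphi$ by an analytic function when $\varphi$ is analytic. Each variable contributes an error of relative size $|q-2|$. These errors are almost orthogonal, so their sum has size $|q-2|\sqrt d$. The central limit theorem shows that this size is attained.

\subsection*{Organization} The upper and lower bounds in Theorem~\ref{thm:sqrt} are proved in Section~\ref{sec:upper} and Section~\ref{sec:lower}, respectively. Section~\ref{sec:weak} treats extremal kernels and Theorem~\ref{thm:weak}. The proof of Theorem~\ref{thm:strict} is in Section~\ref{sec:strict}.

\section{An integral inequality and the upper bound}\label{sec:upper}
Integrals are taken with respect to $m$ unless we indicate otherwise, and $q^\ast$ is the conjugate exponent of $q$. We write $P_j$ for the Riesz projection in the variable $z_j$, and we set $Q_j\coloneqq I-P_j$ and $Q\coloneqq I-P_+$.

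The quantity $\fp_d(q)$ is nondecreasing in $q$ and nonincreasing in $d$, so $\fp_d(q)\le\fa_1(q)\le q$. If it is nonnegative, then the supremum defining it is attained. The relation $p=\fa_t(q)$ can be written as $\nu(q,p)=t$, where
\[\nu(q,p)\coloneqq\frac2{p-2}-\frac2{q-2}.\]
If $p\ge1$, then $(q,p)$ is contractive if and only if $(p^\ast,q^\ast)$ is, and $\nu(p^\ast,q^\ast)=\nu(q,p)$. This duality will allow us to assume that $q<2$ in most of what follows.

For complex $w$ and $p>0$, set
\[\Phi_p(w)\coloneqq\int_1^{|w|}x^{p-1}\,dx=\frac{|w|^p-1}p,\qquad\Phi_0(w)\coloneqq\log|w|.\]
This function is subharmonic in $w$ and nondecreasing in $p$, and $\int\Phi_p(\varphi)=\Phi_p(\|\varphi\|_p)$. By homogeneity, a pair with $0\le p\le q<\infty$ is therefore contractive if and only if
\begin{equation}\label{eq:modular}
\int\Phi_p(P_+\psi)\le\int\Phi_q(\psi)\qquad\text{for every $\psi$ in $L^q(\T^d)$}.
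\end{equation}

We first show that the small values of $P_+\psi$ in \eqref{eq:modular} can be raised at a known cost. The construction is modelled on the classical approximation of bounded analytic functions by inner functions (see \cite[Chapter~5]{Rudin}).

\begin{lemma}\label{lem:fill}
Suppose that $1<q\le2$ and that $(q,p)$ is contractive. If $\psi$ is in $L^q(\T^d)$, $\varphi=P_+\psi$, and $\lambda>0$, then
\[\int\Phi_p\big(\max(|\varphi|,\lambda)\big)\le\int\Phi_q\Big(\sqrt{|\psi|^2+(\lambda^2-|\varphi|^2)_+}\Big).\]
\end{lemma}

\begin{proof}
The case $\varphi\equiv0$ is trivial. Otherwise $\log|\varphi|$ is integrable \cite[Chapter~3]{Rudin}, and hence so is $\Phi_p(\varphi)$. For $z$ in $\T^d$ and $|w|\le1$, define $A(z,w)$ by
\[\varphi(z)+A(z,w)=\lambda\frac{\varphi(z)+\lambda w}{\lambda+\overline{\varphi(z)}w}\]
if $|\varphi(z)|<\lambda$, and by $A(z,w)=0$ otherwise. Then $A$ is bounded and analytic in $w$, with $A(z,0)=0$ and $\|A(z,\cdot)\|_2^2=(\lambda^2-|\varphi(z)|^2)_+$. Choose trigonometric polynomials $A_n$ on $\T^{d+1}$, containing only positive powers of $w$, that converge to $A$ in $L^2$. Passing to a subsequence, we may assume that $A_n(z,\cdot)\to A(z,\cdot)$ in $H^2$ for almost every $z$.

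If $N=N(n)$ is large, then $z\mapsto A_n(z,w(z_1\cdots z_d)^N)$ is an analytic polynomial for every $w$ in $\T$. We add it to $\psi$ in \eqref{eq:modular}, integrate in $w$, and use rotation invariance to get
\[\iint\Phi_p(\varphi+A_n)\,dm(w)\,dm(z)\le\iint\Phi_q(\psi+A_n)\,dm(w)\,dm(z).\]
The right-hand side tends to $\iint\Phi_q(\psi+A)$, which is at most the asserted bound since $x\mapsto x^{q/2}$ is concave.

By subharmonicity, the inner integral on the left is at least $\Phi_p(\varphi(z))$, and also at least the corresponding mean over any circle $|w|=\varrho<1$. If $|\varphi(z)|/\lambda<\varrho<1$, then $\varphi+A_n$ converges uniformly on this circle to a function with no zeros there. Letting $n\to\infty$ and then $\varrho\to1$, we see that the lower limit of the inner integral is at least $\Phi_p(\lambda)$ when $|\varphi(z)|<\lambda$. Fatou's lemma completes the proof.
\end{proof}

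By subadditivity of $x\mapsto x^{q/2}$, the lemma gives
\begin{equation}\label{eq:trunc}
\int\Phi_p\big(\max(|\varphi|,\lambda)\big)\le\int\Phi_q(\psi)+\lambda\,m\{|\varphi|<\lambda\},\qquad0<\lambda\le1.
\end{equation}
For contractive pairs with $2<q<\infty$ and $p\ge1$, the same inequality follows directly from \eqref{eq:modular}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sqrt}]
By duality, it suffices to show that $\nu(q,p)\ge c\sqrt d$ for every contractive pair with $1<q<2$. Put $\mu\coloneqq\max(|\varphi|,1)$. We apply Lemma~\ref{lem:fill} with $\lambda=1$ and bound the concave function $x\mapsto\Phi_q(\sqrt x)$ by its tangent at $\mu^2$. This gives
\begin{equation}\label{eq:tangent}
\frac12\int\mu^{q-2}\big(|\varphi|^2-|\psi|^2\big)\le\int\big(\Phi_q(\mu)-\Phi_p(\mu)\big)\le\int\mu^q\big(1-\mu^{p-q}\big).
\end{equation}
Let $f(z)\coloneqq(1+z)/\sqrt2$ and $b\coloneqq\int_\T|f|^2\log|f|$, and set
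\[\varphi(z)\coloneqq e^{-bd}\prod_{j=1}^df(z_j),\qquad Y\coloneqq\frac{\log|\varphi|}{\sqrt d},\qquad Z\coloneqq\frac1{\sqrt d}\sum_{j=1}^d\frac{\overline{z_j}}{f(z_j)}.\]
Let $\E$ denote expectation with respect to the probability measure $\prod_j|f(z_j)|^2\,dm$. Then $(Y,Z)$ is a normalized sum of independent, identically distributed, centered vectors with finite second moments. We have $\E|Z|^2=1$ and
\[\E(Y\re Z)=\frac1{\sqrt2}\re\int_\T(\overline z+\overline z^2)\log|1+z|=\frac1{4\sqrt2}>0.\]
Since $P_+(\varphi Z)=0$, we may use $\psi=\varphi(1+tZ)$ in \eqref{eq:tangent} for any real $t$. With $\theta\coloneqq(2-q)\sqrt d$ and $\tau\coloneqq(q-p)\sqrt d$, we obtain
\[-t\,\E\big(e^{-\theta Y_+}\re Z\big)-\frac{t^2}2\le\E\big(e^{-\theta Y_+}(1-e^{-\tau Y_+})\big).\]
Using that $\E Z=0$ and optimizing in $t$, we find that
\begin{equation}\label{eq:clt}
\frac12\Big(\E\big((1-e^{-\theta Y_+})\re Z\big)\Big)^2\le\E\big(e^{-\theta Y_+}(1-e^{-\tau Y_+})\big).
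\end{equation}

Suppose now that $\nu(q,p)/\sqrt d\to0$ along a sequence of dimensions and contractive pairs. Since $\nu(q,p)\ge1$, we have $d\to\infty$, and we may assume that $\theta$ has a limit in $[0,\infty]$. By the central limit theorem, $(Y,\re Z)$ converges in distribution, with uniformly integrable squares, to a Gaussian vector $(Y_\infty,Z_\infty)$ whose components have positive covariance.

The functions $y\mapsto(1-e^{-\theta y_+})/\min(1,\theta)$ are bounded by $1+|y|$. They converge, locally uniformly away from $0$, to a function $h$ that vanishes for $y<0$ and is positive for $y>0$. Now $\E(h(Y_\infty)Z_\infty)$ is a positive multiple of $\E(h(Y_\infty)Y_\infty)>0$. The left-hand side of \eqref{eq:clt} is therefore eventually at least $c_1\min(1,\theta)^2$ for some $c_1>0$.

If $\theta\to\infty$, then the right-hand side of \eqref{eq:clt} tends to $0$, which is a contradiction. So $\theta$ is bounded. As the right-hand side is at most $\tau\,\E|Y|$, we get $\tau\ge c_2\theta^2$ for some $c_2>0$. Hence
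\[\frac{\nu(q,p)}{2\sqrt d}=\frac1\theta-\frac1{\theta+\tau}\ge\frac{c_2}{1+c_2\theta},\]
which does not tend to $0$.
\end{proof}

\section{A commutator estimate and the lower bound}\label{sec:lower}
We need two known inequalities. Hollenbeck and Verbitsky \cite{HV} proved that the Riesz projection on $L^s(\T)$ has norm $1/\sin(\pi/s)$ for $1<s<\infty$, and by Fubini's theorem the same bound holds for each $P_j$. For $2\le s<\infty$, we also have the uniform smoothness inequality (see \cite{BCL})
\begin{equation}\label{eq:smooth}
\|a+b\|_s^2+\|a-b\|_s^2\le2\|a\|_s^2+2(s-1)\|b\|_s^2.
\end{equation}
Together they show that orthogonality persists as long as $s-2=O(d^{-1/2})$.

\begin{lemma}\label{lem:orth}
If $2\le s<\infty$ and $g$ is in $L^s(\T^d)$, then
\[\|Qg\|_s^2\le2(s-1)\Big(1+2\cot^2\frac\pi s\Big)^d\sum_{j=1}^d\|Q_jg\|_s^2.\]
\end{lemma}

\begin{proof}
Set $u_j\coloneqq g-P_1\cdots P_jg$, so that $u_0=0$ and $u_d=Qg$. We have $u_j=a+b$ with $a=P_ju_{j-1}$ and $b=Q_jg$. Since also $a=P_j(a-b)$, both $\|u_{j-1}\|_s$ and $\|a-b\|_s$ are at least $\sin(\pi/s)\|a\|_s$. It follows from \eqref{eq:smooth} that
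\[\|u_j\|_s^2\le\frac{2-\sin^2(\pi/s)}{\sin^2(\pi/s)}\|u_{j-1}\|_s^2+2(s-1)\|Q_jg\|_s^2.\]
Iterating this estimate proves the lemma.
\end{proof}

Fix a smooth nondecreasing function $\sigma$ with $\sigma(t)=1$ for $0\le t\le1$ and $\sigma(t)=t$ for $t\ge2$. Given $1<q<2$, we put $\eps\coloneqq2-q$ and $\beta\coloneqq\sigma^{-\eps}$, so that
\begin{equation}\label{eq:beta}
t|\beta'(t)|+t^2|\beta''(t)|\le C\eps t^{-\eps}\mathbf 1_{\{t>1\}}.
\end{equation}
The next lemma is in the spirit of the commutator theorem of Rochberg and Weiss \cite{RW}. What matters to us is that only large values of $\varphi$ appear on its right-hand side. The proof uses plurisubharmonic functions, as in \cite{HV}.

\begin{lemma}\label{lem:comm}
Let $1<q<2$ and $M>0$, and let $s$ be either $2$ or $q^\ast$. If $\varphi$ is in $H^q(\T^d)$, then
\[\big\|Q_j\big(\varphi\,\beta(|\varphi|/M)\big)\big\|_s^s\le(C\eps)^sM^{s-q}\int_{|\varphi|>M/4}|\varphi|^q.\]
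The constant $C$ depends only on $q$, and it is absolute for $q\ge3/2$.
\end{lemma}

\begin{proof}
By scaling and Fubini's theorem, we may assume that $M=1$ and $d=1$. Let $X$ denote the integral on the right. On $\mathbb C^2$, set
\[\rho\coloneqq\sqrt{|z|^2+|w|^2},\qquad V\coloneqq\beta(\rho)\re(zw),\qquad W\coloneqq(\rho-1/2)_+^q.\]
Since $\re(zw)$ is pluriharmonic, \eqref{eq:beta} shows that the complex Hessian of $V$ has norm at most $C\eps\rho^{-\eps}\mathbf 1_{\{\rho>1\}}$. The function $W$ is convex. For $\rho\ge1$, the eigenvalues of its real Hessian are $q(q-1)(\rho-1/2)^{-\eps}$ and $q(\rho-1/2)^{q-1}/\rho$, and both are at least $\frac{q-1}2\rho^{-\eps}$. Thus $C\eps W-V$ is plurisubharmonic for a suitable $C$. It is also $O(\rho^q)$, and it is nonnegative when $w=0$.

Let $k$ be an analytic polynomial with $k(0)=0$, and substitute $(z,w)=(\varphi,k)$. The sub-mean value inequality gives
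\[\re\int\varphi k\,\beta(\rho)\le C\eps\int_{\rho>1/2}\rho^q.\]
By \eqref{eq:beta} again,
\[|\varphi k|\,\big|\beta(\rho)-\beta(|\varphi|)\big|\le|k|\int_{|\varphi|}^\rho t|\beta'(t)|\,dt\le C\eps\rho^q\mathbf 1_{\{\rho>1\}}.\]
Since $\rho\le\sqrt2\max(|\varphi|,|k|)$ and $q\le s^\ast\le2$, we conclude that
\[\re\int\varphi\,\beta(|\varphi|)\,k\le C\eps\Big(X+\int_{|k|>1/4}|k|^q\Big)\le4C\eps\big(X+\|k\|_{s^\ast}^{s^\ast}\big).\]
Replacing $k$ by a suitable scalar multiple, we get $\big|\int\varphi\,\beta(|\varphi|)\,k\big|\le8C\eps X^{1/s}\|k\|_{s^\ast}$. Finally, we take $k=\overline{Qv}$ for an arbitrary trigonometric polynomial $v$ and use that $Q$ is bounded on $L^{s^\ast}(\T)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sqrt}]
All constants in this proof are absolute. Let $q=2-\eps$ with $0<\eps\le1/(2\sqrt d)$, and set $r\coloneqq q^\ast$, so that $2<r\le3$ and $r-q\le3\eps$. Set also $M\coloneqq4e^{\sqrt d}$, so that $M^\eps\le4$, and
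\[\Lambda(t)\coloneqq\begin{cases}(t-1)^2,&0\le t\le e;\\ t^q\min(\log t,\sqrt d),&t>e.\end{cases}\]
We claim that if $\psi$ is in $L^q(\T^d)$ and $\varphi=P_+\psi$, then
\begin{equation}\label{eq:loss}
\int\Phi_q(\varphi)\le\int\Phi_q(\psi)+C\eps^2\sqrt d\int\Lambda(|\varphi|).
\end{equation}

Put $g\coloneqq|\varphi|^{-\eps}\varphi$ and $f\coloneqq P_+\big(\varphi\,\beta(|\varphi|/M)\big)$, and write $u\coloneqq g-f$. Since $f$ is in $H^r$, Young's inequality gives
\[\frac1q\int|\psi|^q\ge\re\int\psi\overline f-\frac1r\int|f|^r=\re\int\varphi\overline f-\frac1r\int|f|^r.\]
We have $|g|^{r-2}=|\varphi|^\eps$, so Taylor's formula yields
\[\frac1r|g-u|^r\le\frac1r|\varphi|^q-\re(\varphi\overline u)+|u|^2\big(|\varphi|^\eps+|u|^{r-2}\big).\]
The terms linear in $u$ cancel, and we are left with
\begin{equation}\label{eq:young}
\int\Phi_q(\varphi)\le\int\Phi_q(\psi)+\int\big(|u|^2|\varphi|^\eps+|u|^r\big).
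\end{equation}
We split $u=u_1+u_2$, where $u_1\coloneqq g-\varphi\,\beta(|\varphi|/M)$ and $u_2\coloneqq Q\big(\varphi\,\beta(|\varphi|/M)\big)$.

If $|\varphi|\le e$, then $|u_1|=|g-\varphi|\le C\eps\big||\varphi|-1\big|$. If $|\varphi|>e$, then $1\le|\varphi|/\sigma(|\varphi|/M)\le\min(|\varphi|,2M)$, whence
\[|u_1|\le C\eps|g|\min(\log|\varphi|,\sqrt d)\le C|g|.\]
In both cases, $|u_1|^2|\varphi|^\eps+|u_1|^r\le C\eps^2\sqrt d\,\Lambda(|\varphi|)$.

To estimate $u_2$, we note that
\[X\coloneqq\int_{|\varphi|>M/4}|\varphi|^q\le\frac1{\sqrt d}\int\Lambda(|\varphi|).\]
Since $\cot^2(\pi/r)\le C/d$, Lemma~\ref{lem:orth} and Lemma~\ref{lem:comm} give $\|u_2\|_s\le C\eps\sqrt d\,X^{1/s}$ for $s=2$ and $s=r$. As $2/r+\eps/q=1$, H\"older's inequality on the set $\{|\varphi|>M\}$ shows that
\[\int\big(|u_2|^2|\varphi|^\eps+|u_2|^r\big)\le M^\eps\|u_2\|_2^2+\|u_2\|_r^2X^{\eps/q}+\|u_2\|_r^r\le C\eps^2dX.\]
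Inserting these bounds into \eqref{eq:young}, we obtain \eqref{eq:loss}.

Next, let $p=q-\delta$ with $0<\delta\le1/(2\sqrt d)$. Then
\begin{equation}\label{eq:gain}
\Phi_q(t)-\Phi_p(t)=\int_1^tx^{q-1}(1-x^{-\delta})\,dx\ge c\delta\Lambda(t),\qquad t\ge0.
\end{equation}
For $t\le e$, this holds because the integrand has the sign of $\log x$ and modulus at least $c\delta x|\log x|$. For $t>e$, the interval $[t/2,t]$ alone contributes at least $ct^q\min(1,\delta\log t)$.

By \eqref{eq:loss} and \eqref{eq:gain}, there is an absolute constant $K\ge1$ such that the pair $(q,q-K\eps^2\sqrt d)$ is contractive whenever $\eps\le1/(2K\sqrt d)$. Take $t=4K\sqrt d$. If $\frac{2t}{t+1}\le q<2$, then $\eps\le1/(2K\sqrt d)$ and
\[q-\fa_t(q)=\frac t2\,\eps\,\big(2-\fa_t(q)\big)\ge K\eps^2\sqrt d.\]
Hence $\fp_d(q)\ge\fa_t(q)$. The case $q>2$ follows by duality, and the remaining cases are trivial.
\end{proof}

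\section{Extremal kernels and the weak conjecture}\label{sec:weak}
From now on, constants may depend on $d$ and on the exponents. Let $1<q<\infty$. Following \cite{BLS}, we call $\psi$ an \emph{extremal kernel} in $L^q(\T^d)$ if it has minimal norm among the functions with the same Riesz projection. Minimizers exist by reflexivity, so it suffices to verify \eqref{eq:modular} for extremal kernels. Differentiating the norm, we see that if $\psi$ is an extremal kernel, then $f\coloneqq|\psi|^{q-2}\psi$ is in $H^{q^\ast}(\T^d)$.

We measure how far a function is from being unimodular by
\[E(\psi)\coloneqq\int\omega(|\psi|-1),\qquad\omega(x)\coloneqq|x|^2(1+|x|)^{q-2}.\]
Since $\partial_p\Phi_p(t)=\int_1^tx^{p-1}\log x\,dx$, we have for $0\le p<p'<q$ and $\lambda>0$ that
\begin{equation}\label{eq:perturb}
\Phi_{p'}(t)-\Phi_p(t)\le C(p'-p)\,\omega(t-1),\qquad t\ge\lambda.
\end{equation}
Here $C$ depends only on $\lambda$, an upper bound for $q$, and a positive lower bound for $q-p'$. If $p\ge1$, then we may take $\lambda=0$.

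\begin{lemma}\label{lem:kernel}
Let $1<q<\infty$ with $q\ne2$. If $\psi$ is an extremal kernel in $L^q(\T^d)$, then
\[E(P_+\psi)+E(P_1\psi)\le CE(\psi).\]
The constant can be chosen locally uniformly for $q$ in $(1,2)$.
\end{lemma}

\begin{proof}
Since $\omega$ increases with $|x|$ and $\omega(x+y)\le C(\omega(x)+\omega(y))$, it suffices to bound $\int\omega(Q\psi)$ and $\int\omega(Q_1\psi)$. We treat $Q$, and the same argument applies to $Q_1$.

Suppose that $q<2$, so that $\omega(x)\asymp\min(|x|^2,|x|^q)$. We have $Q\psi=Q(\psi-f)$ and $|\psi-f|\le\big||\psi|-1\big|$. Split $\psi-f=w_0+w_1$, where $w_0$ is the restriction to $\{|\psi|\le2\}$. Then
\[\int\omega(Q\psi)\le C\big(\|Qw_0\|_2^2+\|Qw_1\|_q^q\big)\le C\big(\|w_0\|_2^2+\|w_1\|_q^q\big)\le CE(\psi).\]

Suppose that $q>2$, so that $\omega(x)\asymp|x|^2+|x|^q$. Let $\beta$ be associated with the exponent $q^\ast<2$. Since $\psi=|f|^{q^\ast-2}f$, we have
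\[\big|\psi-f\beta(|f|/8)\big|\le C\big||\psi|-1\big|\qquad\text{and}\qquad\int_{|f|>2}|f|^{q^\ast}\le CE(\psi).\]
We apply Lemma~\ref{lem:comm} to $f$ with $M=8$. Together with Lemma~\ref{lem:orth} and the boundedness of $Q$, this gives $\|Q\psi\|_s^s\le CE(\psi)$ for $s=2$ and $s=q$.
\end{proof}

We also recall that the Riesz--Thorin theorem holds, with the same constant, for target exponents in $(0,\infty)$. This is due to Calder\'on and Zygmund \cite{CZ}. Indeed, let $\psi_\zeta$ be Thorin's analytic family through a simple function $\psi=\psi_\theta$. Subharmonicity of $\log|P_+\psi_\zeta|$ in the strip and Jensen's inequality give the pointwise bound $|P_+\psi|\le A_0^{1-\theta}A_1^\theta$, where $A_j^{p_j}$ is an average of $|P_+\psi_{j+iy}|^{p_j}$ over $y$. One then applies H\"older's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
For strict monotonicity, it suffices to compare exponents $\fq(d)<q_0<q<\infty$ such that $[q_0,q]$ does not contain $2$. Let $p\coloneqq\fp_d(q_0)$, let $\psi$ be an extremal kernel in $L^q$, and put $\varphi\coloneqq P_+\psi$. We have $\Phi_q(t)-\Phi_{q_0}(t)\ge c\,\omega(t-1)$ for $t\ge0$. Moreover, $m\{|\varphi|<1/2\}\le CE(\psi)$ by Lemma~\ref{lem:kernel}. For $\lambda\le1/2$, inequality \eqref{eq:trunc} for the pair $(q_0,p)$ therefore gives
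\[\int\Phi_p\big(\max(|\varphi|,\lambda)\big)\le\int\Phi_q(\psi)-(c-C\lambda)E(\psi).\]
Fix $\lambda$ so small that $C\lambda\le c/2$. By \eqref{eq:perturb} and Lemma~\ref{lem:kernel}, replacing $p$ by a slightly larger $p'$ increases the left-hand side by at most $C'(p'-p)E(\psi)$. Hence \eqref{eq:modular} holds for $(q,p')$ if $p'$ is close to $p$, and so $\fp_d(q)>\fp_d(q_0)$.

In particular, $\fp_d>0$ on $(\fq(d),\infty]$. By interpolation, $x\mapsto1/\fp_d(1/x)$ is convex on $[0,1/\fq(d))$. Since it is also nondecreasing, it is continuous there.

It remains to consider the point $q_0\coloneqq\fq(d)$, which lies in $[4/3,2)$ by \eqref{eq:known}. Let $p\ge0$ be the limit of $\fp_d(q)$ as $q\to q_0^+$. For bounded $\psi$, we may let $q\to q_0^+$ in \eqref{eq:trunc} to get
\[\int\Phi_p\big(\max(|P_+\psi|,\lambda)\big)\le\int\Phi_{q_0}(\psi)+\lambda.\]
Both sides are continuous on $L^{q_0}$, so this holds for every $\psi$ in $L^{q_0}$. Letting $\lambda\to0^+$, we find that $\fp_d(q_0)=p$.
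\end{proof}

\section{Strict inequalities in three or more dimensions}\label{sec:strict}
The lower bound in Theorem~\ref{thm:strict} comes from two estimates. The first shows that the one-variable inequality has a deficit wherever $|\psi|$ is far from $1$. The second shows that values of $|\psi|$ close to $1$ cause no harm as long as $p<\fa_2(q)$. For $\delta>0$, set
\[T_\delta(\psi)\coloneqq\int_{||\psi|-1|>\delta}\big||\psi|-1\big|^q.\]

Let $1<q<2$ and $p=\fa_1(q)$, and put $R(z,w)\coloneqq\Phi_q(z+\overline w)-\Phi_p(z)$. Up to a factor $p$, the minorant of Fu and Li is
\[G(\zeta)\coloneqq\min_{x>0}\big(\Phi_q(x+\zeta/x)-\Phi_p(x)\big).\]
It satisfies $G(0)=0$ and $R(z,w)\ge G(zw)$. Fu and Li show that the minimum is attained at the unique critical point, which is nondegenerate and satisfies $x^2>|\zeta|$, and that $\Delta G(\zeta)>0$ for $\zeta\ne0$. See \cite[Lemma~3.1 and the proof of Lemma~2.1]{FL}. By the implicit function theorem, $G$ is smooth in $(q,\zeta)$. The strict positivity of $\Delta G$ was used in \cite{CM} to identify the extremal functions. We use it to perturb $G$.

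\begin{lemma}\label{lem:far}
Let $J$ be a compact subinterval of $(1,2)$ and let $\delta>0$. There is $c>0$ such that if $q$ is in $J$ and $\psi$ is in $L^q(\T)$, then
\[\int\Phi_{\fa_1(q)}(P_+\psi)\le\int\Phi_q(\psi)-c\,T_\delta(\psi).\]
\end{lemma}

\begin{proof}
Write $p=\fa_1(q)$, and note that $p$ and $q-p$ are bounded away from $0$ on $J$. We regard $q$ as an additional variable in the compactness arguments below, so that all constants are uniform on $J$. Set $N(z,w)\coloneqq1+|z+\overline w|^q$, and let $\Omega$ be the set where $\big||z+\overline w|-1\big|\ge\delta$.

We first claim that there are $c>0$ and $0<\varrho<1$ such that
\begin{equation}\label{eq:near0}
R(z,w)-G(zw)\ge cN(z,w)\mathbf 1_\Omega(z,w)\qquad\text{if }|zw|\le\varrho.
\end{equation}
If $|zw|\le1$, then $|z+\overline w|^2\ge|z|^2+|w|^2-2$, so \eqref{eq:near0} holds outside a large ball. Inside the ball it follows by compactness, because $R>0$ on $\Omega\cap\{zw=0\}$. Indeed, $R(z,0)>0$ when $|z|\ne1$, and $R(0,w)\ge1/p-1/q$.

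Next, we use the subharmonic function $v(\zeta)\coloneqq|\zeta|^{q/2}\cos(\frac q2\arg\zeta)$, where $|\arg\zeta|\le\pi$, from \cite{HV}. If $z+\overline w=0$ and $z\ne0$, then $v(zw)<0$. For small $\gamma>0$, the $q$-homogeneous function $\frac1{2q}|z+\overline w|^q-\gamma v(zw)$ is therefore positive on the unit sphere, and so it is at least $c|z|^q$ everywhere. Since $p<q$, there is a constant $b$ such that
\begin{equation}\label{eq:nearinf}
R(z,w)-\big(\gamma v(zw)-b\big)\ge cN(z,w)\qquad\text{on }\mathbb C^2.
\end{equation}

Let $0\le\chi\le1$ be a smooth function supported in $|\zeta|\le\varrho$ and equal to $1$ near $0$. Set $G_1\coloneqq\chi G+(1-\chi)(\gamma v-b)$. By \eqref{eq:near0} and \eqref{eq:nearinf}, we have $R-G_1(zw)\ge cN\mathbf 1_\Omega$ on $\mathbb C^2$. Since $v$ is locally Lipschitz away from $0$, the product rule gives $\Delta G_1\ge-C\mathbf 1_{\operatorname{supp}\nabla\chi}$ in the sense of distributions. On the compact set $\operatorname{supp}\nabla\chi$, the function $\Delta G$ has a positive lower bound. Hence $G_2\coloneqq(1-\kappa)G+\kappa G_1$ is subharmonic for small $\kappa>0$. It satisfies $G_2(0)=0$ and $R-G_2(zw)\ge\kappa cN\mathbf 1_\Omega$.

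If $\psi=\varphi+\overline k$ for analytic polynomials $\varphi$ and $k$ with $k(0)=0$, then $\int G_2(\varphi k)\ge0$. Consequently, $\int R(\varphi,k)\ge\kappa c\,T_\delta(\psi)$. The general case follows by density and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:near}
Let $4/3<q<2$ and $0<p<\fa_2(q)$. There are positive constants $\delta$, $c$, and $C$, which can be chosen locally uniformly in $q$, such that
\[\int\Phi_p(P_+\psi)\le\int\Phi_q(\psi)-cE(\psi)+CT_\delta(\psi)\]
for every extremal kernel $\psi$ in $L^q(\T^d)$.
\end{lemma}

\begin{proof}
Write $\psi=(1+a)\xi$ with $a\ge-1$ and $|\xi|=1$, and set $h\coloneqq\overline\xi\,Q\psi$. The function $f=(1+a)^{q-1}\xi$ is analytic and hence orthogonal to $Q\psi$. It follows that $\int\Phi_q(\psi)-\int\Phi_p(P_+\psi)=\int H(a,h)$, where
\[H(a,h)\coloneqq\Phi_q(1+a)-\Phi_p(1+a-h)-(1+a)^{q-1}\re h.\]
Writing $h=x+iy$, we find that the Taylor expansion of $H$ at the origin begins with the quadratic form
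\[B(a,h)\coloneqq\frac{q-p}2a^2-(q-p)ax-\frac{p-1}2x^2-\frac12y^2.\]
The modified form
\begin{equation}\label{eq:form}
B(a,h)+|h|^2-(2-q)ax=\frac{q-p}2a^2-(2-p)ax+\frac{3-p}2x^2+\frac12y^2
\end{equation}
is positive definite, since the inequality $(q-p)(3-p)>(2-p)^2$ is equivalent to $\nu(q,p)>2$.

We have $\psi-f=\xi\gamma(a)$, where $\gamma(a)\coloneqq1+a-(1+a)^{q-1}$. Note that $|\gamma(a)|\le|a|$ and $\gamma(a)=(2-q)a+O(a^2)$. For $0<\delta<1/2$, split $a=a_0+a_1$ with $a_0\coloneqq a\mathbf 1_{\{|a|\le\delta\}}$. Set $h_j\coloneqq\overline\xi\,Q(\xi\gamma(a_j))$ and $Z_j\coloneqq(a_j,h_j)$, so that $(a,h)=Z_0+Z_1$. Let $r\coloneqq\min(3,q^\ast)>2$. The boundedness of $Q$ gives
\begin{equation}\label{eq:Z}
\int|Z_0|^r\le C\delta^{r-2}\|a_0\|_2^2\qquad\text{and}\qquad\int|Z_1|^q\le CT_\delta(\psi).
\end{equation}
Here and below, constants are independent of $\delta$. Since $Q$ is an orthogonal projection, $\int|h_0|^2=\int\gamma(a_0)\re h_0$. This differs from $(2-q)\int a_0\re h_0$ by at most $C\delta\|a_0\|_2^2$, so \eqref{eq:form} yields
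\begin{equation}\label{eq:B}
\int B(Z_0)\ge(c-C\delta)\|a_0\|_2^2.
\end{equation}

Finally, we have the pointwise bound
\begin{equation}\label{eq:H}
H(Z_0+Z_1)\ge B(Z_0)-C\big(|Z_0|^r+|Z_1|^q\big).
\end{equation}
If $|Z_0|,|Z_1|\le1/10$, this follows from Taylor's formula and $|Z_0||Z_1|\le|Z_0|^{q^\ast}+|Z_1|^q$. Otherwise, we use that
\[|H(Z_0+Z_1)|+|B(Z_0)|\le C\big(1+|Z_0|^2+|Z_1|^q\big)\le C'\big(|Z_0|^r+|Z_1|^q\big).\]
We combine \eqref{eq:Z}, \eqref{eq:B}, and \eqref{eq:H}, choose $\delta$ small, and note that $E(\psi)\le\|a_0\|_2^2+T_\delta(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}: the bounds $\fp_d(q)>\fa_d(q)$ and $\fq(d)<\frac{2d}{d+1}$]
Fix $q_0$ with $\frac{2d}{d+1}\le q_0<2$. We will find a contractive pair $(q,p)$ with $q<q_0$ and $p>\fa_d(q_0)$. This proves both bounds, since the exponents larger than $2$ are then covered by duality.

Choose $p_0$ with $\fa_d(q_0)<p_0<\fa_2(q_0)$. Let $q<q_0$ be close to $q_0$ and let $s>\fa_1(q_0)$ be close to $\fa_1(q_0)$. Then $p\coloneqq\fa_{d-1}(s)$ satisfies $\fa_d(q_0)<p<p_0$. Let $\psi$ be an extremal kernel in $L^q(\T^d)$, and put $D\coloneqq\int\Phi_q(\psi)-\int\Phi_p(P_+\psi)$. Since $\Phi_p\le\Phi_{p_0}$, Lemma~\ref{lem:near} gives
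\begin{equation}\label{eq:D1}
D\ge c_1E(\psi)-C_1T_\delta(\psi).
\end{equation}
By \eqref{eq:known}, the pair $(s,p)$ is contractive in dimension $d-1$. We use this in the variables $z_2,\ldots,z_d$. Since $\fa_1(q)>1$, we may then apply \eqref{eq:perturb} with $\lambda=0$, followed by Lemma~\ref{lem:kernel}, to get
\[\int\Phi_p(P_+\psi)\le\int\Phi_s(P_1\psi)\le\int\Phi_{\fa_1(q)}(P_1\psi)+C_2\big(s-\fa_1(q)\big)E(\psi).\]
Lemma~\ref{lem:far} in the variable $z_1$ now yields
\begin{equation}\label{eq:D2}
D\ge c_2T_\delta(\psi)-C_2\big(s-\fa_1(q)\big)E(\psi).
\end{equation}
The constants $\delta,c_1,c_2,C_1,C_2$ do not depend on $q$ and $s$. Eliminating $T_\delta(\psi)$ from \eqref{eq:D1} and \eqref{eq:D2}, we see that $D\ge0$ once $s-\fa_1(q)\le c_1c_2/(C_1C_2)$.
\end{proof}

The bound $\fp_2\le\fa_2$ was obtained in \cite{BLS} by perturbing a monomial in a purely imaginary direction and expanding to fourth order. We start in the same way. At $p=\fa_2(q)$, however, the outcome is decided at sixth order, and we need a perturbation for which a certain third moment dominates.

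Let $K\coloneqq\{\alpha\in\mathbb Z^3:\alpha_j\ge-3\text{ for all }j\}$ and $K_0\coloneqq K\cap(-K)$, and let $\Pi_A$ denote the Fourier projection onto a set $A$ of frequencies. Consider
\[f_1(z)\coloneqq z^3+6z^2-16z,\quad f_2(z)\coloneqq z^6+12z^5+4z^4,\quad f_3(z)\coloneqq9z^3+36z^2+4z.\]
Here $f_2$ consists of the terms of $f_1^2$ of degree greater than $3$, and $f_3$ consists of the terms of $f_2\overline{f_1}$ of degree at most $3$. Summing over ordered pairs, we define real trigonometric polynomials on $\T^3$ by
\[v_n(z)\coloneqq\sum_{j\ne k}f_n(z_j)\overline{f_n(z_k)},\qquad n=1,2,3.\]

\begin{lemma}\label{lem:poly}
The spectrum of $v_1$ lies in $K_0$. Moreover,
\[v_2=v_1^2-\Pi_{K\cup(-K)}(v_1^2),\qquad v_3=\Pi_{K_0}(v_1v_2),\qquad\int v_2^3>3\int v_3^2.\]
\end{lemma}

\begin{proof}
The first assertion is clear. A frequency outside $K\cup(-K)$ has one coordinate greater than $3$ and one less than $-3$. In $v_1^2$, such frequencies arise only from the squares of the six terms, and this gives the formula for $v_2$. The term of $v_2$ indexed by $(j,k)$ produces frequencies in $K_0$ only when it is multiplied by the term of $v_1$ indexed by $(k,j)$. This gives the formula for $v_3$.

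The spectrum of $f_2$ lies in $[4,6]$. Hence, for $1\le l+n\le3$, the integral of $f_2^l\,\overline{f_2}^{\,n}$ vanishes unless $l=n=1$. A product of three terms of $v_2$ thus has nonzero integral only if the three index pairs form a directed cycle, and there are $2\cdot3!$ such products. The six terms of $v_3$ are orthogonal. Since $\|f_2\|_2^2=161$ and $\|f_3\|_2^2=1393$, we get
\[\int v_2^3=12\cdot161^3=50079372,\qquad3\int v_3^2=18\cdot1393^2=34928082.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}: the bounds $\fp_d(q)<\fa_2(q)$ and $\fq(d)>\frac43$]
Let $4/3\le q<2$ and $r\coloneqq q^\ast$, and put $p\coloneqq\fa_2(q)=4-r$. We will show that $(q,p)$ is not contractive in dimension $3$. By duality and monotonicity in $d$, this gives the first bound. The case $q=4/3$ gives the second, since $\fp_d(\fq(d))\ge0$ by Theorem~\ref{thm:weak}.

Every real trigonometric polynomial with spectrum in $K\cup(-K)$ is the real part of one with spectrum in $K$. By Lemma~\ref{lem:poly}, we can therefore choose a trigonometric polynomial $w_2$ with spectrum in $K$ such that $2\re w_2=v_2-v_1^2$. We then choose $w_3$ of the same kind such that $u\coloneqq2\re w_3+2v_1\im w_2$ satisfies
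\[\Pi_{K\cup(-K)}u=-2\re\big(i\,\Pi_{K\setminus K_0}(v_1v_2)\big).\]
This ensures that $\Pi_K(u+iv_1v_2)=iv_3$. Let $\Theta\coloneqq(z_1z_2z_3)^3$. For small $t>0$, consider the analytic polynomial
\[\varphi\coloneqq\Theta\,\big(1+itv_1+t^2w_2+t^3w_3\big).\]
We measure error terms in the algebra of absolutely convergent Fourier series, on which $P_+$ is bounded. Expanding the logarithm, we get
\[L\coloneqq\log|\varphi|=\frac{t^2}2v_2+\frac{t^3}2u+O(t^4),\qquad\varphi L=\frac\Theta2\big(t^2v_2+t^3(u+iv_1v_2)\big)+O(t^4).\]
It follows that $P_+(\varphi L)=\frac i2t^3\Theta v_3+O(t^4)$.

Set $\psi\coloneqq\varphi+(r-2)Q(\varphi L)$. Then $P_+\psi=\varphi$ and $\psi=\varphi\,e^{(r-2)L+x+iy}$, where the real functions $x$ and $y$ satisfy
\[x=O(t^4)\qquad\text{and}\qquad y=-\frac{r-2}2t^3v_3+O(t^4).\]
Since $(r-1)q=r$, we have
\[\Phi_q(\psi)-\re(\psi\overline\varphi)=e^{rL}\Big(\frac{e^{qx}}q-e^x\cos y\Big)-\frac1q=-\Phi_r(\varphi)-1+\frac{y^2}2+O(t^8).\]
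We now use that $\int\psi\overline\varphi=\int|\varphi|^2$, that $\Phi_s(\varphi)=L+\frac s2L^2+\frac{s^2}6L^3+O(t^8)$, and that $p+r=4$. This gives
\begin{align*}
\int\Phi_q(\psi)-\int\Phi_p(\varphi)&=\int\Big(2\Phi_2(\varphi)-\Phi_r(\varphi)-\Phi_p(\varphi)+\frac{y^2}2\Big)+O(t^8)\\
&=\int\Big(\frac{y^2}2-\frac{(r-2)^2}3L^3\Big)+O(t^8)\\
&=\frac{(r-2)^2t^6}{24}\int\big(3v_3^2-v_2^3\big)+O(t^7).
\end{align*}
By Lemma~\ref{lem:poly}, this is negative for small $t$, so \eqref{eq:modular} fails.
\end{proof}

We close with two questions that our methods leave open. What is the value of $\fp_3(\infty)$, which lies strictly between $8/3$ and $3$? And does the sequence $\sqrt d\,(\fp_d(\infty)-2)$, which is bounded above and away from zero, converge?

\end{document}
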